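\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\calJ}{{\mathcal{J}}}
\newcommand{\calAP}{{\mathcal{AP}}}
\newcommand{\calC}{{\mathcal{C}}}
\newcommand{\calF}{{\mathcal{F}}}
\newcommand{\calV}{{\mathcal{V}}}
\newcommand{\calW}{{\mathcal{W}}}
\newcommand{\tr}{{\mathrm{Tr\,}}}
\newcommand{\dist}{{\mathrm{dist}}}

\newenvironment{claimproof}[1][Proof of Claim]{\noindent \underline{#1.} }{\hfill$\diamondsuit$\medskip}

\begin{document}

\title[Generic Short-Range Operators]{Generic Singular Continuous Spectrum for Short-Range Ergodic Operators in Every Dimension}
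\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study real self-adjoint ergodic operators on $\Z^d$ whose hopping decays at a prescribed polynomial or stretched exponential rate. The dimension is arbitrary, and the base dynamics may be any aperiodic minimal system or any Bernoulli shift. We prove that a generic such operator has a zero-dimensional density of states and, almost surely, purely singular continuous spectrum. For a dense set of operators, there is almost surely an orthonormal basis of finitely supported eigenvectors. The second statement is false for exponential rates. It follows that singular continuous spectrum is generic among almost periodic short-range operators in every dimension, also when the frequencies are fixed in advance. It also follows that the absolutely continuous spectrum of the Anderson model in dimensions $d\geq3$ is removed by an arbitrarily small stationary short-range perturbation.
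\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Results}

\subsection{General Background}
A basic question about any class of ergodic operators is which spectral type its typical member has. In one dimension, much is known. Avila and Damanik \cite{AD05} proved that over any homeomorphism with a non-atomic ergodic measure, a generic continuous sampling function produces Schr\"odinger operators without absolutely continuous spectrum. Boshernitzan and Damanik \cite{BD08} excluded eigenvalues generically under a repetition hypothesis. Generic limit-periodic Schr\"odinger operators have purely singular continuous spectrum of measure zero \cite{A09}, and Damanik, Fillman, and Wang \cite{DFW} proved the same for limit-periodic Jacobi matrices, where the hopping may vary as well.

These proofs depend on transfer matrices. The known way to carry their conclusions to $\Z^d$ is separation of variables \cite{DFG, DFW}, which gives examples but says nothing about typical operators. Nor is it clear what to expect, because absolutely continuous spectrum is much more robust in higher dimensions. It is present at high energies for multidimensional continuum quasi-periodic operators \cite{KPS}. According to the recent preprint \cite{OAI}, it even survives weak independent disorder when $d\geq3$.

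In this paper we determine the generic spectral type in every dimension. Like \cite{DFW}, we vary the hopping together with the potential. Unlike \cite{DFW}, we admit hopping beyond nearest neighbors, subject to a decay condition that can be as strong as $\exp(-|x-y|^{\alpha})$ for any $\alpha<1$.

The decay condition is the point of the problem. In the operator norm, singular spectrum is cheap: one replaces $H$ by $g(H)$, where $g$ is a staircase function with steps of size $\eta$. This is the idea behind the Weyl--von Neumann theorem; compare also the real rank zero property of noncommutative tori \cite{BKR}. However, $g(H)-H$ has size $\eta$ and in general has range at least $1/\eta$, so it need not be small even for the weight $1+|x-y|$. To respect a stretched exponential weight, one has to stop the transport generated by an essentially arbitrary $H$, using a perturbation that is both weak and local. Constructions of localized almost periodic operators such as \cite{P83} start from large coupling, and do not apply near a given operator.

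\subsection{Setting and Main Results}
Let $d\geq1$, and write $|x|=\max_i|x_i|$ for $x\in\Z^d$. Let $T=(T^x)_{x\in\Z^d}$ be an action by homeomorphisms on a compact metric space $\Omega$. Let $\PP$ be an ergodic Borel probability measure that is \emph{aperiodic}, meaning that $\PP\{T^x\omega=\omega\}=0$ for $x\neq0$. We assume the following about return times.
\begin{itemize}
\item[(R)] For every open $U\subseteq\Omega$ with $\PP(U)>0$, there is $c>0$ such that for all large $\ell$,
\[
\PP\big\{\omega : \#\{x\in[0,\ell)^d\cap\Z^d : T^x\omega\in U\}<c\ell^d\big\}\leq e^{-c\ell}.
\]
\end{itemize}
If $T$ is minimal or uniquely ergodic, the event in (R) is empty for small $c$ and large $\ell$. This covers quasi-periodic and limit-periodic models, skew-shifts, and quasicrystals. Condition (R) also holds for Bernoulli shifts over compact alphabets: $U$ contains a cylinder set of positive measure, and Chernoff's bound applies to its independent translates.

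Fix an even weight $w$ on $\Z^d$ such that
\begin{equation}\label{eq:weight}
1\leq w(k)\leq C\exp(|k|^\alpha)\quad\text{for some } C<\infty \text{ and } 0<\alpha<1.
\end{equation}
Let $\calJ_w$ be the Banach space of families $h=(h_k)_{k\in\Z^d}$ in $C(\Omega,\R)$ with $h_{-k}\circ T^k=h_k$ and
\[
\|h\|_w=\sum_{k\in\Z^d}w(k)\|h_k\|_\infty<\infty .
\]
Each $h\in\calJ_w$ defines bounded self-adjoint operators on $\ell^2(\Z^d)$ by
\begin{equation}\label{eq:Hdef}
[H_\omega u](x)=\sum_{k\in\Z^d}h_k(T^x\omega)\,u(x+k),\qquad\omega\in\Omega.
\end{equation}
Schr\"odinger operators, Jacobi matrices, and weighted Laplacians with continuous sampling functions are all of this form. We write $\mu_\omega$ for the spectral measure of $H_\omega$ and $\delta_0$, and $dk_h=\int\mu_\omega\,d\PP(\omega)$ for the density of states measure.

\begin{theorem}\label{t:generic}
For generic $h\in\calJ_w$, the measure $dk_h$ is carried by a Borel set of Hausdorff dimension zero, and $H_\omega$ has purely singular continuous spectrum for $\PP$-almost every $\omega$.
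\end{theorem}

\begin{remark}
(a) ``Generic'' means that the conclusion holds on a dense $G_\delta$ set.
\\[1mm]
(b) The same zero-dimensional set almost surely carries every spectral measure of $H_\omega$. In this generality, the spectrum itself cannot be thin. Over a Bernoulli shift, the almost sure spectrum contains the spectrum at each fixed point in the support of $\PP$, and that is generically a nondegenerate interval.
\\[1mm]
(c) We do not prove the theorem for nearest-neighbor operators. Our perturbations use longer hopping in an essential way, and we do not know whether varying the potential alone suffices in every dimension.
\end{remark}

On a dense set, we obtain a very strong form of localization.

\begin{theorem}\label{t:dense}
For a dense set of $h\in\calJ_w$, the measure $dk_h$ is purely atomic, and for $\PP$-almost every $\omega$, the space $\ell^2(\Z^d)$ has an orthonormal basis of finitely supported eigenvectors of $H_\omega$.
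\end{theorem}

\begin{remark}\label{rem:sharp}
Theorem~\ref{t:dense} fails for $w(k)=e^{a|k|}$, for every $a>0$ and every $d$. Indeed, let $[H^0u](x)=u(x+e_1)+u(x-e_1)$, and let $2\rho>0$ be the distance from $[-2,2]$ to the ellipse $\{2\cos(\theta+ia):\theta\in\R\}$. Suppose that $\sum_ke^{a|k|}\sup_x|A(x,x+k)|<\rho$ and that $(H^0+A)\psi=E\psi$, with $\psi\neq0$ finitely supported. Then $|E|<2+\rho$. After conjugation by $e^{ax_1}$, the operator $H^0-E$ is bounded below by $\rho$, while $A$ has norm less than $\rho$. Applying both to $e^{ax_1}\psi$ gives a contradiction.
\end{remark}

For almost periodic operators, the results can be stated without reference to a phase. Let $\calAP_w$ be the Banach space of real symmetric matrices $H$ on $\Z^d$ such that each function $x\mapsto H(x,x+k)$ is almost periodic and $\sum_kw(k)\sup_x|H(x,x+k)|<\infty$. Let $\Omega$ be a compact metrizable abelian group, and let $\iota:\Z^d\to\Omega$ be an injective homomorphism with dense range. We write $\calAP_w(\Omega,\iota)$ for the closed subspace in which each of these functions has the form $h_k\circ\iota$ with $h_k$ continuous. Tori give the quasi-periodic operators with prescribed frequencies, and the profinite completion of $\Z^d$ gives the limit-periodic operators.

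\begin{theorem}\label{t:ap}
In $\calAP_w$, and in each $\calAP_w(\Omega,\iota)$, a generic operator has purely singular continuous spectrum, and its spectral measures are carried by a set of Hausdorff dimension zero. In each of these spaces, the operators with an orthonormal basis of finitely supported eigenvectors are dense.
\end{theorem}

No arithmetic condition on the frequencies and no condition on the coupling is involved. At the other extreme, Theorems~\ref{t:generic} and~\ref{t:dense} for Bernoulli shifts give the following at once.

\begin{coro}\label{c:anderson}
Let $\Delta+V_\omega$ be the Anderson model on $\Z^d$, with a compactly supported single-site distribution that is not a point mass. Let $\varepsilon>0$ and $0<\alpha<1$. There is a family $A_\omega$ of the form \eqref{eq:Hdef} with
\[
|A_\omega(x,y)|\leq\varepsilon\exp(-|x-y|^\alpha)\quad\text{for all }\omega,x,y,
\]
such that $\Delta+V_\omega+A_\omega$ almost surely has pure point spectrum. For another such family, the spectrum is almost surely purely singular continuous.
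\end{coro}

Let us describe the mechanism. At any energy $E$ in the spectrum, a small local perturbation creates an exact, finitely supported eigenvector. By (R), a large cube has room for a number of these proportional to its volume, and hence for more of them than it has boundary sites. We attach one to each boundary site. However weak the attachment is, it imposes a Dirichlet condition at energy $E$. This is the antiresonance of a side-coupled level, which goes back to Fano \cite{Fano}. Since the attachment may be weak, its long range costs nothing in the weighted norm. A layer of such cubes is opaque in a narrow window around $E$, and concentric layers tuned to different windows are opaque across the whole spectrum.

Excluding absolutely continuous spectrum by barriers with spectral gaps is an idea of Simon and Spencer \cite{SS89}. Stacks of periodic barriers whose gaps cover an interval also appear in the work of Becker and Yang \cite{BY26} on perturbations of the free Laplacian. The new step here is the construction of such barriers inside an arbitrary medium. The concluding Baire category argument follows Simon \cite{S95}.

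\subsection{Organization of the Paper}
Section~\ref{sec:det} is deterministic. It shows that a small perturbation turns most states of a large cube into exact eigenvectors supported in that cube. In Section~\ref{sec:proofs} we carry out this construction covariantly and prove Theorems~\ref{t:generic}, \ref{t:dense}, and~\ref{t:ap}. Appendix~\ref{sec:app} proves three elementary facts used along the way.

\section{Finitely Supported Eigenvectors for Finite-Range Operators}\label{sec:det}

For the rest of the paper, fix $\alpha<\beta<\beta'<1$. For a matrix $A$ on $\Z^d$, put
\[
[A]=\sup_{x,y}\,\exp(|x-y|^\beta)\,|A(x,y)|.
\]
By \eqref{eq:weight}, there is a constant $C$ such that
\begin{equation}\label{eq:normcomp}
\|A\|\leq C[A]\qquad\text{and}\qquad\|h\|_w\leq C\sup_\omega\,[H_\omega].
\end{equation}
For $S\subseteq\Z^d$ we write $A_S=1_SA1_S$, which we also regard as an operator on $\ell^2(S)$. We say that $A$ is \emph{supported in} $S$ if $A=A_S$. A sum of matrices with disjoint supports satisfies $[\sum_i A_i]=\sup_i[A_i]$. Finally, $B_R(x)=\{y:|y-x|\leq R\}$. All perturbations below are real symmetric, and all eigenvectors are real.

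Throughout this section, we fix $r\in\N$, $M\geq1$, and $\varepsilon\in(0,1)$. The letter $H$ denotes a real symmetric matrix with $\|H\|\leq M$ and range at most $r$, that is, $H(x,y)=0$ for $|x-y|>r$. Constants $C$ and the meaning of ``large'' may depend on $d,\beta,\beta',r,M,\varepsilon$, but not on $H$.

Given $R\in\N$ and $\sigma>0$, call $x_0$ a \emph{peak} for $(H,E)$ if there is $u:B_{R+r}(x_0)\to[-1,1]$ with
\begin{equation}\label{eq:peak}
u(x_0)=1\qquad\text{and}\qquad|[(H-E)u](x)|<\sigma\quad\text{for all }x\in B_R(x_0).
\end{equation}
The first lemma turns a peak into an eigenvector.

\begin{lemma}\label{lem:level}
There are $R$ and $\sigma$ with the following property. If $|E|\leq M$ and $x_0$ is a peak for $(H,E)$, then there are a unit vector $\psi$ and a matrix $A$, both supported in $B_{R+r}(x_0)$, such that $[A]\leq\varepsilon$ and $(H+A)\psi=E\psi$.
\end{lemma}

\begin{proof}
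We may take $x_0=0$. Let $0<\kappa\leq1/r$ and $R>2r$. Put $\theta(x)=e^{-\kappa|x|}$ on $B_R(0)$ and $\theta=0$ elsewhere, and set $\psi=\theta u$. The error $f=(H-E)\psi$ is supported in $B_{R+r}(0)$. We split it as $f=f_1+f_2$, where
\[
f_1(x)=\sum_yH(x,y)\big(\theta(y)-\theta(x)\big)u(y)\quad\text{for }|x|\leq R-r,
\]
and $f_1=0$ elsewhere. Let $y(x)$ be a point of $B_r(x)$ at which $|\psi|$ is largest. In the sum above, $|\theta(y)-\theta(x)|\leq2\kappa r\,\theta(y)$. For $|x|\leq R-r$ we have $f_2(x)=\theta(x)[(H-E)u](x)$, while for $|x|>R-r$ we have $|\psi|\leq e^{-\kappa(R-2r)}$ on $B_r(x)$. Therefore
\begin{equation}\label{eq:f12}
|f_1(x)|\leq C\kappa\,|\psi(y(x))|,\qquad|f_2(x)|\leq\sigma+Ce^{-\kappa R},
\end{equation}
with $C$ independent of $\kappa$, $R$, and $\sigma$.

If $\psi(y)\neq0$ and $|\psi(x)|\leq|\psi(y)|$, the real symmetric matrix
\[
K_{x,y}=\delta_x\delta_y^\top+\delta_y\delta_x^\top-\frac{\psi(x)}{\psi(y)}\,\delta_y\delta_y^\top
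\]
has entries bounded by $1$ and satisfies $K_{x,y}\psi=\psi(y)\delta_x$. Since $|\psi|\leq\psi(0)=1$, we may define
\[
A=-\sum_{x:\,f_1(x)\neq0}\frac{f_1(x)}{\psi(y(x))}\,K_{x,y(x)}-\sum_{|x|\leq R+r}f_2(x)\,K_{x,0}.
\]
Then $A\psi=-f$, so $(H+A)\psi=E\psi$. The first sum has range at most $r$, and boundedly many of its terms contribute to each entry. The second sum has range at most $R+r$. By \eqref{eq:f12},
\[
[A]\leq C\kappa+CR^d\exp\big((R+r)^\beta\big)\big(\sigma+e^{-\kappa R}\big).
\]
Choose $\kappa$ small, then $R$ large (using $\beta<1$), and then $\sigma$ small. Finally, normalize $\psi$.
\end{proof}

From now on, peaks refer to these values of $R$ and $\sigma$. For a cube $Q\subset\Z^d$, let
\[
\partial Q=\{x\in Q:\dist(x,\Z^d\setminus Q)\leq r\},\qquad Q^\circ=Q\setminus\partial Q.
\]
We call $Q$ \emph{rich at} $E$ if $Q^\circ$ contains $\#\partial Q$ pairwise disjoint balls $B_{R+r}(x)$ centered at peaks for $(H,E)$.

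\begin{lemma}\label{lem:lock}
Let $\ell$ be large, let $|E|\leq M$, and let $Q$ be a cube of side $\ell$ that is rich at $E$. There is a matrix $A^Q$, supported in $Q$ and with $[A^Q]\leq3\varepsilon$, such that $D_Q=(H+A^Q-E)_Q$ is invertible and
\begin{equation}\label{eq:lock}
1_{\partial Q}\,D_Q^{-1}\,1_{\partial Q}=0,\qquad\|D_Q^{-1}\|\leq\exp(4\ell^\beta).
\end{equation}
\end{lemma}

\begin{proof}
Label the disjoint balls by $y\in\partial Q$, and let $\psi_y$ and $A_y$ be given by Lemma~\ref{lem:level}. The $\psi_y$ are orthonormal eigenvectors of $H_1=H+\sum_yA_y$ with eigenvalue $E$. Let $\calV$ be their span, and let $\calC=\ell^2(Q^\circ)\ominus\calV$, with orthogonal projection $P_\calC$.

Put $t=\varepsilon\exp(-\ell^\beta)$. Any matrix $A$ supported in $Q$ with $\|A\|\leq t$ satisfies $[A]\leq\varepsilon$. Since $\dim\calC<\ell^d$, there is $s\in[0,t]$ such that the operator $c=P_\calC(H_1-E+s)P_\calC$ on $\calC$ is invertible, with $\|c^{-1}\|\leq2\ell^d/t$. Define
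\[
A^Q=\sum_{y\in\partial Q}A_y+sP_\calC+t\sum_{y\in\partial Q}\big(\delta_y\psi_y^\top+\psi_y\delta_y^\top\big).
\]
Then $[A^Q]\leq3\varepsilon$. Identify $\calV$ with $\ell^2(\partial Q)$ by $\psi_y\mapsto\delta_y$. With respect to $\ell^2(Q)=\ell^2(\partial Q)\oplus\calV\oplus\calC$, we have
\[
D_Q=\begin{bmatrix}a&t&b\\ t&0&0\\ b^\top&0&c\end{bmatrix},\qquad\|a\|,\|b\|\leq2M.
\]
The equation $D_Q\xi=g$ has the unique solution
\[
\xi_1=t^{-1}g_2,\qquad\xi_3=c^{-1}(g_3-b^\top\xi_1),\qquad\xi_2=t^{-1}(g_1-a\xi_1-b\xi_3).
\]
As $\xi_1$ does not depend on $g_1$, the identity in \eqref{eq:lock} holds. Moreover, $\|D_Q^{-1}\|\leq C\ell^dt^{-3}$, which gives the norm bound for large $\ell$.
\end{proof}

We refer to adding $A^Q$ as \emph{locking $Q$ at $E$}. Any union of cubes locked at $E$ has a spectral gap around $E$, whatever its shape. To state this, put
\[
\gamma=\exp(-9\ell^\beta).
\]

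\begin{lemma}\label{lem:barrier}
Let $\ell$ be large, let $|E|\leq M$, and let $Z$ be a finite union of disjoint cubes of side $\ell$ that are rich at $E$. Let $H'$ arise from $H$ by locking all of them at $E$. If $|e-E|\leq\gamma$, then $H'_Z-e$ is invertible on $\ell^2(Z)$, and
\[
|(H'_Z-e)^{-1}(x,y)|\leq2\gamma^{-1}\,2^{-|x-y|/(3\ell)}.
\]
\end{lemma}

\begin{proof}
Write $H'_Z-E=D+\Gamma$, where $D=\bigoplus_QD_Q$ and $\Gamma$ consists of the entries of $H$ that join different cubes. Then $\|\Gamma\|\leq2M$, and $\Gamma$ is supported in $\bigcup_Q\partial Q$. By \eqref{eq:lock}, $\Gamma D^{-1}\Gamma=0$. Hence $D+\Gamma$ has the inverse
\[
G=D^{-1}-D^{-1}\Gamma D^{-1}.
\]
This matrix has range at most $3\ell$, and $\|G\|\leq3M\exp(8\ell^\beta)\leq1/(2\gamma)$. In the series
\[
(H'_Z-e)^{-1}=\sum_{j\geq1}(e-E)^{j-1}G^j,
\]
the $j$th term has norm at most $\gamma^{-1}2^{-j}$, and its $(x,y)$ entry vanishes unless $3\ell j\geq|x-y|$.
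\end{proof}

We now pass to a much larger scale. Put
\begin{equation}\label{eq:scales}
L=\ell\big\lceil\exp(\ell^{\beta'})\big\rceil,\qquad\Lambda=[0,L)^d\cap\Z^d,\qquad n=L^d.
\end{equation}
The essential feature of this choice is that $\ell$ and $\gamma^{-1}$ are both $L^{o(1)}$ as $\ell\to\infty$. We partition $\Lambda$ into cubes of side $\ell$, called \emph{cells}, and write
\[
\Lambda(s)=\{x\in\Lambda:\dist(x,\Z^d\setminus\Lambda)>s\}.
\]
The next lemma is the main step of the paper. The family $\calF$ in it allows us to iterate the construction without destroying eigenvectors found earlier.

\begin{lemma}\label{lem:main}
Let $0<\delta<1/(4d)$, and let $\ell$ be large, depending also on $\delta$. Suppose that every cell is rich at every $E\in\sigma(H)$. Let $\calF$ be an orthonormal family, possibly empty, of eigenvectors of $H$ supported in $\Lambda(\delta L)$. Then there is a matrix $A$ supported in $\Lambda$ such that:
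\begin{itemize}
\item[(i)] $[A]\leq4\varepsilon$, and $A\psi=0$ for all $\psi\in\calF$;
\item[(ii)] $\calF$ extends to an orthonormal family of at least $(1-4d\delta)n$ eigenvectors of $H+A$, all supported in $\Lambda^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $E_1,\ldots,E_p\in\sigma(H)$, with $p\leq8M/\gamma+1$, such that every point of $\sigma(H)$ is within $\gamma/4$ of one of them. Put $m=\ell\lceil L^{\beta'}\rceil$, and for $1\leq j\leq p$ define
\[
Z_j=\Lambda\big((2j-2)m\big)\setminus\Lambda(2jm),\qquad\chi_j=1_{\Lambda((2j-1)m)}.
\]
The $Z_j$ are disjoint concentric shells made of cells, and $\chi_j$ jumps in the middle of $Z_j$. Their total thickness is $2pm\leq L^{\beta'+o(1)}<\delta L/2$.

Let $H'$ arise from $H$ by locking, for each $j$, all cells of $Z_j$ at $E_j$. Then $[H'-H]\leq3\varepsilon$. Put $X=H'_\Lambda$, and let $\calW$ be the span of $\calF$. The members of $\calF$ are annihilated by $H'-H$, are eigenvectors of $X$, and are fixed by every $\chi_j$. Thus $\calW^\perp\subseteq\ell^2(\Lambda)$ is invariant under $X$ and under every $\chi_j$. Finally, put
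\[
\tau=\exp(-L^{\beta'}/10).
\]

\begin{claim}\label{cl:comm}
If $X\varphi=e\varphi$, $\|\varphi\|=1$, and $|e-E_j|\leq\gamma$, then $\|(X\chi_j-\chi_jX)\varphi\|\leq\tau^2$.
\end{claim}

\begin{claimproof}
Only $H$ couples different cells, so
\[
(H'_{Z_j}-e)1_{Z_j}\varphi=-1_{Z_j}H1_{\Lambda\setminus Z_j}\varphi=:g.
\]
Here $\|g\|\leq M$, and $g$ is supported within distance $r$ of $\Lambda\setminus Z_j$. For the same reason, $X\chi_j-\chi_jX=H_\Lambda\chi_j-\chi_jH_\Lambda$. This matrix has norm at most $2M$ and is supported within distance $r$ of the jump of $\chi_j$. Its support therefore lies in $Z_j$, at distance at least $m-2r$ from the support of $g$. By Lemma~\ref{lem:barrier}, the norm in question is at most
\[
4M^2n\gamma^{-1}2^{-(m-2r)/(3\ell)}.
\]
Since $m/\ell\geq L^{\beta'}$ and $(\log2)/3>1/5$, this is at most $\tau^2$ for large $\ell$.
\end{claimproof}

Eigenvectors with nearly equal eigenvalues may still mix the two sides of a shell, so we treat them together. Split the eigenvalues of $X|_{\calW^\perp}$ into \emph{clusters} by cutting at every gap longer than $\tau$. Each cluster has diameter at most $n\tau\leq\gamma/2$. Call a cluster \emph{admissible} if it contains a point within $\gamma/4$ of $\sigma(H)$.

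Consider an admissible cluster, and let $P$ be its spectral projection in $\calW^\perp$. The cluster lies within $\gamma$ of some $E_j$; write $\chi=\chi_j$. Let $\varphi,\varphi'\in\calW^\perp$ be unit eigenvectors whose eigenvalues $e$ and $e'$ lie inside and outside the cluster, respectively. Then
\[
(e'-e)\langle\varphi',\chi\varphi\rangle=\langle\varphi',(X\chi-\chi X)\varphi\rangle,
\]
so $|\langle\varphi',\chi\varphi\rangle|\leq\tau$ by Claim~\ref{cl:comm}. It follows that $\|(1-P)\chi P\|\leq n\tau$. Because
\[
P\chi P-(P\chi P)^2=P\chi(1-P)\chi P,
\]
each eigenvalue of $P\chi P$ is within $2n^2\tau^2$ of $0$ or of $1$. Take an orthonormal eigenbasis of $P\chi P$ in the range of $P$, and select the vectors whose eigenvalue is close to $1$. There are at least $\tr(\chi P)-2n^2\tau^2\,\tr P$ of them.

Do this for all admissible clusters. Each $\chi_j$ is supported in $\Lambda^\circ$, so we obtain orthonormal vectors $\varphi_1,\ldots,\varphi_N\in\calW^\perp$ and eigenvalues $e_1,\ldots,e_N$ of $X$ with
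\begin{equation}\label{eq:quasi}
\|(X-e_i)\varphi_i\|\leq n\tau,\qquad\|1_{\partial\Lambda}\varphi_i\|\leq2n\tau.
\end{equation}

\begin{claim}\label{cl:count}
We have $N+\#\calF\geq(1-4d\delta)n$.
\end{claim}

\begin{claimproof}
Let $\Pi$ be the spectral projection of $X$ onto $\{s:\dist(s,\sigma(H))\leq\gamma/4\}$. Its range lies in the sum of $\calW$ and the admissible spectral subspaces. Since $\chi_j\geq1_{\Lambda(\delta L)}$ and $2n^3\tau^2\leq1$, we get
\[
N+\#\calF\geq\sum_{x\in\Lambda(\delta L)}\Pi(x,x)-1.
\]
Let $f(s)=\min\{1,4\gamma^{-1}\dist(s,\sigma(H))\}$. Then $1-\Pi\leq f(X)$ and $f(H)=0$. By \eqref{eq:normcomp}, the spectra of $X$ and $H$ lie in a fixed interval. On that interval, $f$ is within $\delta/2$ of a Bernstein polynomial $q$ of degree at most $C(\gamma\delta)^{-2}=L^{o(1)}$. A point $x\in\Lambda(\delta L)$ is at distance more than $\delta L/2>r\deg q$ from all the shells, so $q(X)\delta_x=q(H)\delta_x$. Hence $f(X)(x,x)\leq\delta$, and
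\[
N+\#\calF\geq(1-\delta)(1-2\delta)^dn-1\geq(1-4d\delta)n
\]
for large $\ell$.
\end{claimproof}

It remains to remove the errors in \eqref{eq:quasi}. Let $\Phi$ be the matrix with columns $\varphi_i$, and let $\mathcal E=\mathrm{diag}(e_1,\ldots,e_N)$. Put
\[
\Phi_0=1_{\Lambda^\circ}\Phi,\qquad\Psi=\Phi_0(\Phi_0^\top\Phi_0)^{-1/2},\qquad Y=H'\Psi-\Psi\mathcal E.
\]
By \eqref{eq:quasi}, $\Psi$ is well defined and $\|\Psi-\Phi\|\leq Cn^2\tau$. Its columns are orthonormal, orthogonal to $\calW$, and supported in $\Lambda^\circ$. In particular, $H'\Psi=X\Psi$. So the columns of $Y$ are supported in $\Lambda$ and orthogonal to $\calW$, and $\|Y\|\leq Cn^2\tau$. Since $\Psi^\top Y=\Psi^\top X\Psi-\mathcal E$ is symmetric, so is
\[
A'=-Y\Psi^\top-\Psi Y^\top+\Psi(\Psi^\top Y)\Psi^\top .
\]
This matrix is supported in $\Lambda$, vanishes on $\calW$, and satisfies $A'\Psi=-Y$. Thus $(H'+A')\Psi=\Psi\mathcal E$. As $\beta<\beta'$, we have
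\[
[A']\leq C\exp(L^\beta)\,n^2\tau\leq\varepsilon
\]
for large $\ell$. In view of Claim~\ref{cl:count}, the matrix $A=H'-H+A'$ has the required properties.
\end{proof}

\section{Point Spectrum and Singular Continuous Spectrum}\label{sec:proofs}

We say that $h\in\calJ_w$ has \emph{finite range} if only finitely many $h_k$ are nonzero. Such $h$ are dense in $\calJ_w$. For such an $h$, we use Section~\ref{sec:det} with values of $r$ and $M$ that work for all $H_\omega$. By ergodicity, $\sigma(H_\omega)$ is almost surely equal to a fixed compact set $\Sigma$. We first check the hypothesis of Lemma~\ref{lem:main}. This is the only place where (R) is used.

\begin{lemma}\label{lem:rich}
Let $h$ have finite range, and let $\varepsilon\in(0,1)$. There are Borel sets $\Omega_\ell$, with $\PP(\Omega_\ell)\to1$ as $\ell\to\infty$, such that for $\omega\in\Omega_\ell$ and $H=H_\omega$, every cell of $\Lambda$ is rich at every $E\in\sigma(H_\omega)$.
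\end{lemma}

\begin{proof}
For $E\in\Sigma$, let $U_E$ be the set of $\omega$ such that $0$ is a peak for $(H_\omega,E)$, with $\sigma/2$ in place of $\sigma$ in \eqref{eq:peak}. This set is open. By Lemma~\ref{lem:supnorm}, almost every orbit meets it, so $\PP(U_E)>0$. Choose $E^{(1)},\ldots,E^{(q)}\in\Sigma$ that are $\sigma/2$-dense in $\Sigma$. If $T^x\omega\in U_{E^{(i)}}$ and $|E-E^{(i)}|\leq\sigma/2$, then $x$ is a peak for $(H_\omega,E)$.

Take $c>0$ for which (R) holds for all of the sets $U_{E^{(i)}}$. Let $\Omega_\ell$ consist of those $\omega$ with $\sigma(H_\omega)=\Sigma$ for which every cell contains, for every $i$, at least $c\ell^d$ points $x$ with $T^x\omega\in U_{E^{(i)}}$. Then $\PP(\Omega_\ell)\geq1-qL^de^{-c\ell}$, which tends to $1$ by \eqref{eq:scales}.

Let $\omega\in\Omega_\ell$ and $E\in\Sigma$. Each cell $Q$ contains at least $c\ell^d$ peaks $x$, and all but $O(\ell^{d-1})$ of them satisfy $B_{R+r}(x)\subseteq Q^\circ$. A greedy choice retains a fraction at least $(4R+4r+1)^{-d}$ of these, with pairwise disjoint balls. Since $\#\partial Q=O(\ell^{d-1})$, the cell is rich for large $\ell$.
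\end{proof}

We keep track of eigenvectors as follows. A \emph{castle} is a finite collection of nonempty compact sets $F_\nu\subseteq\Omega$ and nonempty finite sets $S_\nu\subset\Z^d$ such that the sets $T^xF_\nu$, for all $\nu$ and all $x\in S_\nu$, are pairwise disjoint. An \emph{eigenvector castle} for $h$ is a castle together with orthonormal families $\calF_\nu\subset\ell^2(S_\nu)$ such that each $\psi\in\calF_\nu$ is an eigenvector of $H_\omega$ for all $\omega\in F_\nu$, with an eigenvalue independent of $\omega$. Only finitely many eigenvalues occur in it.

If $\omega\in T^xF_\nu$ with $x\in S_\nu$, we put $\calF(\omega)=\{\psi(\cdot+x):\psi\in\calF_\nu\}$. For all other $\omega$, we put $\calF(\omega)=\emptyset$. By covariance, $\calF(\omega)$ is an orthonormal family of eigenvectors of $H_\omega$. The \emph{mass} of the eigenvector castle is
\begin{equation}\label{eq:mass}
\int\sum_{\psi\in\calF(\omega)}\psi(0)^2\,d\PP(\omega)=\sum_\nu\PP(F_\nu)\,\#\calF_\nu .
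\end{equation}
The integrand is at most $1$ by Bessel's inequality.

\begin{lemma}\label{lem:step}
Let $h$ have finite range and an eigenvector castle, possibly empty, with families $\calF(\omega)$. Let $\eta>0$. There is $h'$ of finite range, with $\|h'-h\|_w<\eta$, that has an eigenvector castle of mass greater than $1-\eta$. Outside a set of measure less than $\eta$, its families satisfy $\calF'(\omega)\supseteq\calF(\omega)$, and the members of $\calF(\omega)$ keep their eigenvalues.
\end{lemma}

\begin{proof}
Let $\varepsilon$ and $\delta$ be small, and then let $\ell$ be large. The Rokhlin lemma for aperiodic $\Z^d$-actions \cite{C72, KW72} gives a Borel set $B$ such that the sets $T^xB$, $x\in\Lambda$, are pairwise disjoint and $n\PP(B)\geq1-\delta$. By Lemma~\ref{lem:rich},
\[
\sum_{x\in\Lambda}\PP(T^xB\setminus\Omega_\ell)\leq\delta.
\]
Replacing $B$ by $T^xB\cap\Omega_\ell$ for a suitable $x$, we may assume that $B\subseteq\Omega_\ell$ and $n\PP(B)\geq1-2\delta$.

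For $\omega\in B$, let
\[
I(\omega)=\{(\nu,z):T^z\omega\in F_\nu,\ z+S_\nu\subseteq\Lambda(\delta L)\}.
\]
The sets $z+S_\nu$ that occur here are disjoint. Therefore the vectors
\begin{equation}\label{eq:old}
\psi(\cdot-z),\qquad(\nu,z)\in I(\omega),\quad\psi\in\calF_\nu,
\end{equation}
are orthonormal eigenvectors of $H_\omega$ supported in $\Lambda(\delta L)$. The function $I$ takes finitely many values. So we can find finitely many disjoint nonempty compact sets $F'_i\subseteq B$, with $n\sum_i\PP(F'_i)\geq1-3\delta$, such that $I$ is constant on each $F'_i$ and $[(H_\omega-H_{\omega'})_\Lambda]\leq\varepsilon$ for all $\omega,\omega'\in F'_i$.

Pick $\omega_i\in F'_i$, and apply Lemma~\ref{lem:main} to $H_{\omega_i}$ and the family \eqref{eq:old}. This gives a matrix $A^{(i)}$ and a family $\calF'_i$ of eigenvectors. The pairs $(F'_i,\Lambda)$ form a castle. Apply Lemma~\ref{lem:implant} to it, with
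\[
A_i(\omega)=A^{(i)}+(H_{\omega_i}-H_\omega)_\Lambda,\qquad\omega\in F'_i,
\]
and add the resulting element of $\calJ_w$ to $h$. This defines $h'$, and $\|h'-h\|_w\leq5C\varepsilon$ with $C$ as in \eqref{eq:normcomp}. If $\omega\in F'_i$ and $\psi$ is supported in $\Lambda^\circ$, then $H'_\omega\psi=(H_{\omega_i}+A^{(i)})\psi$. Hence $(F'_i,\Lambda,\calF'_i)$ is an eigenvector castle for $h'$, of mass at least $(1-3\delta)(1-4d\delta)$.

Let $s$ be an upper bound for the diameters of the $S_\nu$. Consider $\omega=T^x\omega'$ with $\omega'\in F'_i$ and $x\in\Lambda(\delta L+s)$. For large $\ell$, such $\omega$ form a set of measure at least $(1-3\delta)(1-3d\delta)$. If $\omega\in T^yF_\nu$ with $y\in S_\nu$, then $(\nu,x-y)\in I(\omega')=I(\omega_i)$. Thus $\calF(\omega)\subseteq\calF'(\omega)$, and the eigenvalues agree by Lemma~\ref{lem:main}(i). Taking $\varepsilon$ and $\delta$ small in terms of $\eta$ completes the proof.
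\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dense}]
Let $h^{(0)}$ have finite range, and let $\eta>0$. Starting from the empty castle, apply Lemma~\ref{lem:step} repeatedly, with $2^{-j}\eta$ in the $j$th step. We obtain $h^{(j)}$ and $\calF^{(j)}(\omega)$, and $h^{(j)}$ converges to some $h$ with $\|h-h^{(0)}\|_w<\eta$. Let $S$ be the countable set of eigenvalues that occur in these castles.

By the Borel--Cantelli lemma, for almost every $\omega$ the families $\calF^{(j)}(\omega)$ increase from some $j_0$ on, with unchanged eigenvalues. Their union over $j\geq j_0$ is then an orthonormal family of finitely supported eigenvectors of $H_\omega=\lim H^{(j)}_\omega$, with eigenvalues in $S$. The masses \eqref{eq:mass} tend to $1$, so almost surely $\sum\psi(0)^2=1$ over this family. In other words, $\delta_0$ lies in its closed span, and hence $dk_h(S)=1$.

By covariance, almost surely every $\delta_x$ lies in the closed span of the finitely supported eigenvectors of $H_\omega$. Applying the Gram--Schmidt procedure to such vectors within each eigenspace gives the desired basis.
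\end{proof}

To exclude eigenvalues generically, we spread each eigenvector over many exact copies of itself.

\begin{lemma}\label{lem:spread}
Let $\eta>0$. For a dense set of $h\in\calJ_w$, the measure $dk_h$ gives mass greater than $1-\eta$ to some finite set, and
\[
\mathfrak a(h):=\int\sum_{E\in\R}\mu_\omega(\{E\})^2\,d\PP(\omega)<2\eta .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:step}, it suffices to approximate an element of finite range that has an eigenvector castle $(F_\nu,S_\nu,\calF_\nu)$ of mass greater than $1-\eta$. Let $K>1/\eta$ be a power of $2$, and let $O$ be an orthogonal $K\times K$ matrix with entries $\pm K^{-1/2}$.

By Lemma~\ref{lem:split}, up to a set of arbitrarily small measure, each $F_\nu$ is a finite disjoint union of sets $T^{z_1}F\sqcup\cdots\sqcup T^{z_K}F$ with $F$ compact and nonempty. With each such $F$ we associate the set $S=\bigsqcup_l(z_l+S_\nu)$ and the orthonormal vectors
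\[
\psi^{(q)}=\sum_{l=1}^KO_{ql}\,\psi(\cdot-z_l),\qquad\psi\in\calF_\nu,\quad1\leq q\leq K.
\]
These data form another eigenvector castle, in which $\psi^{(q)}$ has the same eigenvalue as $\psi$. We may assume that its mass still exceeds $1-\eta$. Using Lemma~\ref{lem:implant}, add on each $F$ the constant matrix
\[
s\sum_{\psi\in\calF_\nu}\sum_{q=1}^Kq\,\psi^{(q)}(\psi^{(q)})^\top .
\]
The resulting perturbation tends to zero in $\calJ_w$ as $s\downarrow0$, and it shifts the eigenvalue of $\psi^{(q)}$ by $sq$. Call the perturbed element $h$. By \eqref{eq:mass}, $dk_h$ gives mass greater than $1-\eta$ to the finite set of shifted eigenvalues.

For small $s>0$, the shifted eigenvalue determines $q$. For fixed $q$ and $x\in z_l+S_\nu$, we have
\[
\sum_{\psi\in\calF_\nu}\psi^{(q)}(x)^2=\frac1K\sum_{\psi\in\calF_\nu}\psi(x-z_l)^2\leq\frac1K .
\]
So, with $\calF(\omega)$ referring to the new castle, every atom of $\mu_\omega$ has mass at most
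\[
\frac1K+1-\sum_{\psi\in\calF(\omega)}\psi(0)^2 .
\]
The sum of the squared masses of the atoms obeys the same bound. Integration gives $\mathfrak a(h)<2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
For $j\in\N$, let $\mathcal O_j$ be the set of $h$ such that $\mathfrak a(h)<1/j$ and such that there are finitely many open intervals $I_i$ with
\begin{equation}\label{eq:cover}
\sum_i|I_i|^{1/j}<2^{-j},\qquad dk_h\Big(\bigcup_iI_i\Big)>1-2^{-j}.
\end{equation}
This set is dense by Lemma~\ref{lem:spread}. It is also open. Indeed, $\mu_\omega$ and $dk_h$ depend weakly continuously on $h$, so \eqref{eq:cover} is an open condition, and
\[
\mathfrak a(h)=\inf_{t>0}\int\!\!\iint\frac{d\mu_\omega(E)\,d\mu_\omega(E')}{1+t^2(E-E')^2}\,d\PP(\omega)
\]
is upper semicontinuous. Thus $\bigcap_j\mathcal O_j$ is a dense $G_\delta$ set.

Let $h$ belong to it, and let $W_j$ be the union of the intervals in \eqref{eq:cover}. The set $S=\limsup_jW_j$ has Hausdorff dimension zero, and $dk_h(S)=1$. Also, $\mathfrak a(h)=0$. So for almost every $\omega$, the measure $\mu_\omega$ has no atoms and is carried by $S$. The spectral measure of $H_\omega$ and $\delta_x$ is $\mu_{T^x\omega}$. Hence, almost surely, the same holds for every $\delta_x$, and therefore for every vector.
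\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ap}]
The action $T^x\omega=\omega+\iota(x)$ is minimal, and Haar measure is ergodic and aperiodic for it. The map $h\mapsto H_0$ is an isometry of $\calJ_w$ onto $\calAP_w(\Omega,\iota)$. Each $H_\omega$ lies in this space, and $H_\omega\to H_0$ in its norm as $\omega\to0$. Every neighborhood of $0$ has positive Haar measure. So Theorems~\ref{t:generic} and~\ref{t:dense} show that each of the two spectral properties holds on a dense subset of $\calAP_w(\Omega,\iota)$.

Every $H\in\calAP_w$ belongs to some $\calAP_w(\Omega,\iota)$. For $\Omega$, one can take the closure of the image of $\Z^d$ in the product of the profinite completion of $\Z^d$ with the hulls of the countably many functions $x\mapsto H(x,x+k)$. Hence both properties are dense in $\calAP_w$ as well.

Finally, fix $x$ and apply the openness argument of the preceding proof to the spectral measure of $H$ and $\delta_x$, without the integral over $\omega$. The resulting open sets contain every $H$ for which this measure is continuous and carried by a set of dimension zero, so they are dense. Intersecting over $x$ and $j$ gives the generic statement.
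\end{proof}

\begin{appendix}

\section{Quasimodes and Castles}\label{sec:app}

The three facts below are of a standard nature. The first says that the spectrum can be detected in the supremum norm.

\begin{lemma}\label{lem:supnorm}
Let $H$ be a bounded real symmetric operator on $\ell^2(\Z^d)$, let $E\in\sigma(H)$, and let $\rho>0$. There are $x_0\in\Z^d$ and a real $u\in\ell^2(\Z^d)$ with $u(x_0)=\|u\|_\infty=1$ and $\|(H-E)u\|_\infty<\rho$.
\end{lemma}

\begin{proof}
Otherwise, $\|(H-E)u\|_\infty\geq\rho\|u\|_\infty$ for all real $u\in\ell^2(\Z^d)$. Multiplying by a phase and taking real parts extends this to complex $u$. Then $G=(H-E-i\rho/3)^{-1}$ satisfies $\|Gf\|_\infty\leq\frac3{2\rho}\|f\|_\infty$ for all finitely supported $f$. So the absolute row sums of $G$ are at most $3/(2\rho)$. Since $G^\top=G$, the Schur test gives $\|G\|\leq3/(2\rho)$. But $E\in\sigma(H)$ implies $\|G\|=3/\rho$.
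\end{proof}

\begin{lemma}\label{lem:implant}
Let $(F_\nu,S_\nu)$ be a castle. For $\omega\in F_\nu$, let $A_\nu(\omega)$ be a real symmetric matrix supported in $S_\nu$, continuous in $\omega$, with $[A_\nu(\omega)]\leq\varepsilon$. There is an element of $\calJ_w$ of finite range whose operators $A_\omega$ satisfy $[A_\omega]\leq\varepsilon$ for all $\omega\in\Omega$, and $A_\omega\psi=A_\nu(\omega)\psi$ for all $\omega\in F_\nu$ and $\psi\in\ell^2(S_\nu)$.
\end{lemma}

\begin{proof}
By compactness, there are open sets $O_\nu\supseteq F_\nu$ such that the sets $T^xO_\nu$, for all $\nu$ and $x\in S_\nu$, are still pairwise disjoint. By Tietze's theorem, applied to the entries, $A_\nu$ extends to a continuous function on $\Omega$ that vanishes outside $O_\nu$ and keeps its symmetry, support, and bound. Define
\[
A_\omega(x,y)=\sum_\nu\sum_{z\in\Z^d}A_\nu(T^z\omega)(x-z,y-z).
\]
This family is covariant, symmetric, continuous in $\omega$, and of finite range. A nonzero term requires $y-z\in S_\nu$ and $T^y\omega\in T^{y-z}O_\nu$. For given $\omega$ and $y$, at most one pair $(\nu,z)$ satisfies these conditions. If $\omega\in F_\nu$ and $y\in S_\nu$, that pair is $(\nu,0)$. Both assertions follow.
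\end{proof}

\begin{lemma}\label{lem:split}
Let $K\in\N$. Up to a set of arbitrarily small measure, every Borel set $B\subseteq\Omega$ is a finite disjoint union of subsets of the form $T^{z_1}F\sqcup\cdots\sqcup T^{z_K}F$, with $F$ compact and nonempty.
\end{lemma}

\begin{proof}
Suppose $\PP(B)>0$. By Poincar\'e recurrence, there are distinct $z_1,\ldots,z_K$ such that $B'=\bigcap_lT^{-z_l}B$ has positive measure. By aperiodicity, almost every point has a neighborhood $U$ whose translates $T^{z_l}U$ are pairwise disjoint. Countably many such $U$ cover almost all of $\Omega$, so one of them meets $B'$ in a set of positive measure. Let $F$ be a compact subset of this intersection with $\PP(F)>0$.

Thus every set of positive measure contains a set of the required form and of positive measure. A maximal disjoint family of such subsets of $B$ is countable and covers $B$ up to a null set. A large finite subfamily proves the lemma.
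\end{proof}

\end{appendix}

\begin{thebibliography}{99}

\bibitem{A09} A.\ Avila, On the spectrum and Lyapunov exponent of limit periodic Schr\"odinger operators, \emph{Commun.\ Math.\ Phys.} \textbf{288} (2009), 907--918.

\bibitem{AD05} A.\ Avila, D.\ Damanik, Generic singular spectrum for ergodic Schr\"odinger operators, \emph{Duke Math.\ J.} \textbf{130} (2005), 393--400.

\bibitem{BY26} S.\ Becker, M.\ Yang, Lenses make many points: Pure point spectrum disproves Simon's $L^2$ conjecture, preprint (2026), arXiv:2610.31637.

\bibitem{BKR} B.\ Blackadar, A.\ Kumjian, M.\ R{\o}rdam, Approximately central matrix units and the structure of noncommutative tori, \emph{K-Theory} \textbf{6} (1992), 267--284.

\bibitem{BD08} M.\ Boshernitzan, D.\ Damanik, Generic continuous spectrum for ergodic Schr\"odinger operators, \emph{Commun.\ Math.\ Phys.} \textbf{283} (2008), 647--662.

\bibitem{C72} J.-P.\ Conze, Entropie d'un groupe ab\'elien de transformations, \emph{Z.\ Wahrsch.\ Verw.\ Gebiete} \textbf{25} (1972), 11--30.

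\bibitem{DFG} D.\ Damanik, J.\ Fillman, A.\ Gorodetski, Multidimensional almost-periodic Schr\"odinger operators with Cantor spectrum, \emph{Ann.\ Henri Poincar\'e} \textbf{20} (2019), 1393--1402.

\bibitem{DFW} D.\ Damanik, J.\ Fillman, C.\ Wang, Thin spectra and singular continuous spectral measures for limit-periodic Jacobi matrices, \emph{Math.\ Nachr.} \textbf{296} (2023).

\bibitem{Fano} U.\ Fano, Effects of configuration interaction on intensities and phase shifts, \emph{Phys.\ Rev.} \textbf{124} (1961), 1866--1878.

\bibitem{KPS} Yu.\ Karpeshina, L.\ Parnovski, R.\ Shterenberg, Bethe--Sommerfeld conjecture and absolutely continuous spectrum of multi-dimensional quasi-periodic Schr\"odinger operators, arXiv:2010.05881.

\bibitem{KW72} Y.\ Katznelson, B.\ Weiss, Commuting measure-preserving transformations, \emph{Israel J.\ Math.} \textbf{12} (1972), 161--173.

\bibitem{OAI} OpenAI, Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three, preprint (2026), \texttt{github.com/openai/math}.

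\bibitem{P83} J.\ P\"oschel, Examples of discrete Schr\"odinger operators with pure point spectrum, \emph{Commun.\ Math.\ Phys.} \textbf{88} (1983), 447--463.

\bibitem{S95} B.\ Simon, Operators with singular continuous spectrum: I.\ General operators, \emph{Ann.\ of Math.} \textbf{141} (1995), 131--145.

\bibitem{SS89} B.\ Simon, T.\ Spencer, Trace class perturbations and the absence of absolutely continuous spectra, \emph{Commun.\ Math.\ Phys.} \textbf{125} (1989), 113--125.

\end{thebibliography}

\end{document}
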